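\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
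\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\jg}{\mathcal{J}_G}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gin}{\operatorname{gin}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{Gorenstein Cartwright--Sturmfels Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical criterion for a Cartwright--Sturmfels ideal to be Gorenstein. For prime ideals the property depends only on the multidegree, and the multidegrees that occur are classified by the building sets closed under nonempty intersections. Using methods in prime characteristic, we deduce that the $h$-vectors of these Gorenstein domains are $h$-vectors of simplicial polytopes.
\end{abstract}
\maketitle

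\tableofcontents

\section*{Introduction}

The aim of this paper is to decide which Cartwright--Sturmfels ideals are Gorenstein. Conca, De Negri and Gorla \cite{CDG20} introduced these ideals, following work of Cartwright and Sturmfels \cite{CS10}. The class contains all binomial edge ideals, all square-free monomial ideals, the ideals of $2$-minors and of maximal minors of a generic matrix, and multiview ideals. Its prime members are the ideals of Brion's multiplicity-free subvarieties of products of projective spaces \cite{B03}.

Let $K$ be an algebraically closed field of any characteristic, and let
\[
S=K[x_{ij}\mid i\in[n],\ j\in[m_i]]
\]
be graded by $\deg x_{ij}=e_i\in\ZZ^n$. A multigraded ideal is \emph{Cartwright--Sturmfels} if its multigraded generic initial ideal is radical. Much is known about these ideals, for example:
\begin{itemize}
\item Gr\"obner bases and local cohomology \cite{CS10,CDG20,CDG22,CV20},
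\item multidegrees and $K$-polynomials \cite{CCC23,CCLMZ20,CCMM,L18},
\item normality, Cohen--Macaulayness and $F$-rationality of the primes \cite{B03,CCC23,L26}.
\end{itemize}
The Gorenstein property has been treated one family at a time. Hochster and Stanley settled square-free monomial ideals \cite[Theorem II.5.1]{S96}, and Svanes settled generic determinantal ideals \cite{S74}. Gonz\'alez-Mart\'inez \cite{GM21}, extending \cite{EHH11}, proved that paths are the only connected graphs with a Gorenstein binomial edge ideal. Recently, Porcher \cite{P26} gave a criterion for a matroid Schubert variety to be Gorenstein.

Our main result covers all prime Cartwright--Sturmfels ideals. We write $y(U)=\sum_{i\in U}y_i$ for $U\subseteq[n]$, as well as $|y|=y([n])$ and $\one=(1,\ldots,1)$. Let $\cA(I)\subseteq\NN^n$ be the set of exponents in the multidegree of $S/I$. Let $Y(I)$ be the translate of $\cA(I)$ on which every coordinate has maximum $1$.

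A \emph{convex building set} on $[n]$ is a family $\cF$ of nonempty subsets of $[n]$ that contains all singletons and satisfies
\[
F,F'\in\cF,\quad F\cap F'\neq\emptyset\quad\Longrightarrow\quad F\cap F',\ F\cup F'\in\cF.
\]
The maximal members of $\cF$ contained in a set $U$ partition $U$. We call them the \emph{components} of $U$, and denote their number by $q_\cF(U)$. We set
\[
Y_\cF=\{y\in\ZZ^n\mid y(F)\leq1\text{ for all }F\in\cF,\ \ |y|=q_\cF([n])\}.
\]

\begin{theoremx}\label{thmA}
For a prime Cartwright--Sturmfels ideal $P$, the following are equivalent.
\begin{enumerate}
\item $S/P$ is Gorenstein.
\item $S/P$ is $\QQ$-Gorenstein.
\item $Y(P)=Y_\cF$ for a convex building set $\cF$ on $[n]$.
\end{enumerate}
The family $\cF$ is unique, and every convex building set arises from such a prime.
\end{theoremx}

The family of all nonempty subsets corresponds to a multilinear hypersurface. The family consisting of $[n]$ and the singletons corresponds to the $2$-minors of an $n\times n$ matrix. The subtrees of a tree correspond to a complete intersection of bilinear forms, one for each edge. Theorem \ref{thmA} classifies Hilbert series and not isomorphism types, which already have moduli in the first example.

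The Gorenstein property in Theorem \ref{thmA} comes from a geometric statement, which also applies to every Segre--Veronese embedding. For a multiplicity-free variety $X$ of dimension $d$, let $\cB(X)$ be the set of $\delta\in\NN^n$ with $|\delta|=d$ and $H_1^{\delta_1}\cdots H_n^{\delta_n}\cdot X=1$. Here $H_i$ is the hyperplane class of the $i$-th factor.

\begin{theoremx}\label{thmB}
Let $X\subseteq\prod_i\PP^{m_i-1}$ be a multiplicity-free variety, and let $\kappa\in\ZZ^n$. Then $\omega_X\cong\cO_X(-\kappa)$ if and only if
\begin{equation}\tag{$*$}\label{star}
\sum_{i\,:\,\gamma+e_i\in\cB(X)}(\kappa_i-\gamma_i)=2
\end{equation}
for every $\gamma\in\NN^n$ for which the index set of the sum is nonempty.
\end{theoremx}

For a matroid Schubert variety the index sets are the cocircuits, and \eqref{star} is the condition found by Porcher. Woo and Yong \cite{WY06} obtained a linear criterion of the same kind for Schubert varieties. Both works rest on an explicit description of the class group and of a canonical divisor. In place of such a description, we use Riemann--Roch on surface sections and glue along a matroid complex.

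For ideals that are not prime, the Hilbert series does not decide the Gorenstein property. Theorem \ref{general} gives a criterion for all Cartwright--Sturmfels ideals, which also uses the multidegrees of the components and of their intersections with the remaining ones. It contains the criterion of Hochster and Stanley, and it yields the theorem of Gonz\'alez-Mart\'inez in a few lines (Corollary \ref{bei}).

Finally, every convex building set is realized in characteristic $2$. There, the $F$-injectivity of square-free Gr\"obner deformations \cite{GM21,KV23} can be combined with the anisotropy method of Papadakis and Petrotou \cite{PP20}. This gives the following result in all characteristics.

\begin{theoremx}\label{thmC}
Let $P$ be a prime Cartwright--Sturmfels ideal such that $S/P$ is Gorenstein. Then the $h$-vector of $S/P$ is the $h$-vector of a simplicial polytope.
\end{theoremx}

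\section{Background}

This section collects the known results that we use. Ideals and modules are $\ZZ^n$-graded unless we say otherwise, modules are finitely generated, and varieties are integral.

\begin{definition}
Write the Hilbert series of an $S$-module $M$ as $\cK(M;t)/\prod_i(1-t_i)^{m_i}$. We denote by $\cC_k(M)$ the homogeneous part of degree $k$ of the power series $\cK(M;1-u_1,\ldots,1-u_n)$. If $M$ has codimension $c$, then $\cC_c(M)$ is the \emph{multidegree} of $M$.
\end{definition}

\begin{remark}[{\cite[Section 8.5]{MS05}}]\label{positive}
Each $\cC_k$ is additive on short exact sequences. If $M$ has codimension at least $k$, then $\cC_j(M)=0$ for $j<k$, and
\[
\cC_k(M)=\sum_{\hgt\pp=k}\ell(M_\pp)\,\cC_k(S/\pp).
\]
Each $\cC_k(S/\pp)$ in this sum is nonzero and has nonnegative coefficients. Thus $\cC_k(M)=0$ forces $M$ to have codimension at least $k+1$.
\end{remark}

For $\alpha\in\NN^n$ with $\alpha\leq m=(m_1,\ldots,m_n)$, let $P_\alpha=(x_{ij}\mid j\leq\alpha_i)$. Its multidegree is $u^\alpha$. The radical Borel-fixed ideals of $S$ are the intersections of ideals $P_\alpha$.

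\begin{theorem}\label{known}
Let $I$ be a Cartwright--Sturmfels ideal, and let $P$ be a prime ideal.
\begin{enumerate}
\item The ideal $I$ is radical, its initial ideals are square-free, and its minimal primes are Cartwright--Sturmfels \cite[Proposition 2.4]{CDG22}.
\item If $S/I$ is Cohen--Macaulay, then so is $S/\gin(I)$ \cite{CV20}. In this case, $\gin(I)=\bigcap_{\alpha\in\cA(I)}P_\alpha$.
\item The prime $P$ is Cartwright--Sturmfels if and only if all coefficients of the multidegree of $S/P$ are $0$ or $1$. In this case, $S/P$ is normal and Cohen--Macaulay \cite{B03,CCC23}.
\end{enumerate}
\end{theorem}

A variety $X\subseteq\prod_i\PP^{m_i-1}$ is \emph{multiplicity-free} if its prime ideal $P$ is Cartwright--Sturmfels. We then have $\cB(X)=m-\one-\cA(P)$.

\begin{definition}
A set $Y\subseteq\ZZ^n$ is \emph{M-convex} if it is a translate of the set of bases of a discrete polymatroid. Equivalently, $Y$ is finite and nonempty, the function $q(U)=\max_{y\in Y}y(U)$ is submodular, and
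\[
Y=\{y\in\ZZ^n\mid y(U)\leq q(U)\text{ for all }U,\ \ |y|=q([n])\}.
\]
A set $U$ is \emph{tight} for $y\in Y$ if $y(U)=q(U)$. The tight sets for $y$ are closed under unions and intersections \cite[Chapter 44]{S03}.
\end{definition}

\begin{theorem}[{\cite[Theorem A]{CCLMZ20}, \cite{CCC23}}]\label{polymatroid}
For every prime ideal $P$, the set $\cA(P)$ is M-convex. If $P$ defines a multiplicity-free variety $X$, then $\cB(X)$ is the set of bases of the polymatroid with rank function $U\mapsto\dim\pi_U(X)$, where $\pi_U$ is the projection to the factors indexed by $U$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.3]{GM21}, \cite{KV23}}]\label{finj}
If a homogeneous ideal in a polynomial ring over a field of prime characteristic has a square-free initial ideal, then its quotient ring is $F$-injective.
\end{theorem}

\section{Canonical modules of multigraded rings}

In this section we compare a ring with its canonical module in codimension one. For an $S$-module $M$ whose associated primes all have height $c$, and for $b\in\ZZ^n$, we set
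\[
M^\dagger=\Ext^c_S(M,S),\qquad
\Lambda_b=\sum_{i=1}^n\Big(u_i^2\frac{\partial}{\partial u_i}-b_iu_i\Big),\qquad
\Theta_b(M)=\Lambda_b\,\cC_c(M)-2\,\cC_{c+1}(M).
\]

\begin{lemma}\label{dual}
We have $\cC_{c+1}(M^\dagger(-b))=\Lambda_b\,\cC_c(M)-\cC_{c+1}(M)$. Consequently,
\[
\Theta_b(M)=\cC_{c+1}(M^\dagger(-b))-\cC_{c+1}(M).
\]
\end{lemma}
\begin{proof}
Dualizing a free resolution gives $\sum_j(-1)^j\cK(\Ext^j_S(M,S);t)=\cK(M;t^{-1})$. Since $M$ has no associated prime of height $c+1$, the modules $\Ext^j_S(M,S)$ with $j>c$ have codimension at least $c+2$. After the substitution $t_i=1-u_i$, the series $\cK(M^\dagger(-b);t)$ and $(-1)^ct^b\cK(M;t^{-1})$ therefore agree up to degree $c+1$. Now
\[
t_i^{-1}=1-(-u_i-u_i^2-\cdots)\qquad\text{and}\qquad t^b=1-\textstyle\sum_ib_iu_i+\cdots.
\]
Collecting the terms of degree $c+1$ gives the formula.
\end{proof}

\begin{definition}
For a finite set $Y\subseteq\QQ^n$ and $z\in\QQ^n$, let $D_Y(z)=\{i\mid z-e_i\in Y\}$. We say that $Y$ is \emph{balanced} if
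\[
z(D_Y(z))=2\qquad\text{whenever }D_Y(z)\neq\emptyset.
\]
For an ideal $I$, let $a(I)$ be the coordinatewise maximum of $\cA(I)$, so that $Y(I)=\cA(I)+\one-a(I)$.
\end{definition}

\begin{remark}\label{normalize}
Let $Y$ be balanced, and let $y\in Y$ maximize the $i$-th coordinate. Then $D_Y(y+e_i)=\{i\}$, and so $y_i=1$. Hence, if $\cA(I)+\one-b$ is balanced for some $b\in\QQ^n$, then $b=a(I)$.
\end{remark}

\begin{proposition}\label{theta}
Let $I$ be a Cartwright--Sturmfels ideal such that $R=S/I$ is Cohen--Macaulay. Write $D(\beta)=D_{\cA(I)}(\beta)$. Then
\[
\Theta_b(R)=\sum_{\beta\,:\,D(\beta)\neq\emptyset}\big((\beta+\one-b)(D(\beta))-2\big)\,u^\beta.
\]
If $R$ is Gorenstein, then $Y(I)$ is balanced and $R^\dagger\cong R(a(I))$.
\end{proposition}
\begin{proof}
Let $c=\hgt I$. By Theorem \ref{known}(2), there is an exact sequence
\[
0\longrightarrow S/\gin(I)\longrightarrow\bigoplus_{\alpha\in\cA(I)}S/P_\alpha\longrightarrow Q\longrightarrow0.
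\]
The module $Q$ has codimension at least $c+1$, and the primes of height $c+1$ in its support have the form $P_\beta$. Locally at $P_\beta$, the ideal $\gin(I)$ defines a union of $|D(\beta)|$ coordinate axes. So $Q$ has length $|D(\beta)|-1$ there. Since $\cK(S/P_\alpha;1-u)=u^\alpha$, we obtain
\[
\cC_c(R)=\sum_{\alpha\in\cA(I)}u^\alpha,\qquad
\cC_{c+1}(R)=-\sum_{\beta\,:\,D(\beta)\neq\emptyset}(|D(\beta)|-1)\,u^\beta.
\]
We also have $\Lambda_bu^\alpha=\sum_i(\alpha_i-b_i)u^{\alpha+e_i}$. The coefficient of $u^\beta$ in $\Theta_b(R)$ is then
\[
\sum_{i\in D(\beta)}(\beta_i-1-b_i)+2(|D(\beta)|-1),
\]
which is the stated one. If $R$ is Gorenstein, then $R^\dagger\cong R(b)$ for some $b$, and $\Theta_b(R)=0$ by Lemma \ref{dual}. We conclude by Remark \ref{normalize}.
\end{proof}

The main theorem of \cite{GM21} follows from a single one of the balancing equations.

\begin{corollary}[\cite{GM21}]\label{bei}
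Let $G$ be a connected graph on $[n]$ whose binomial edge ideal $\jg$ defines a Gorenstein ring $R$. Then $G$ is a path.
\end{corollary}
\begin{proof}
The ideal $\jg$ is Cartwright--Sturmfels for $\deg x_i=\deg y_i=e_i$ \cite{CDG22}. The ideal of all $2$-minors is one of its minimal primes. This prime has height $n-1$ and multidegree $\sum_ju^{\one-e_j}$. Hence $\hgt\jg=n-1$ and $D(\one)=[n]$, and Proposition \ref{theta} gives $|a(\jg)|=2(n-1)$.

We now use the standard $\ZZ$-grading. Let $J\subseteq\jg$ be generated by a regular sequence of $n-1$ quadrics. Then $(J:\jg)/J\cong R^\dagger(-2(n-1))\cong R$ is nonzero in degree $0$, so $\jg=J$. Thus $G$ has $n-1$ edges and is a tree. If $v$ is a vertex of degree $k$, then $x_v$, $y_v$ and the binomials of the $n-1-k$ edges avoiding $v$ generate an ideal containing $\jg$. Hence $n+1-k\geq n-1$, that is, $k\leq2$.
\end{proof}

We now give the criterion for arbitrary Cartwright--Sturmfels ideals. By Theorem \ref{known}, the right-hand side of (3) is computed from $\cA(P)$ by Proposition \ref{theta}.

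\begin{theorem}\label{general}
Let $I$ be a Cartwright--Sturmfels ideal of height $c$ such that $R=S/I$ is Cohen--Macaulay, and let $a=a(I)$. Then $R$ is Gorenstein if and only if
\begin{enumerate}
\item $Y(I)$ is balanced;
\item the monomial $t^a$ occurs in $\cK(R;t)$;
\item $\cC_{c+1}\big(S/(P+(I:P))\big)=-\Theta_a(S/P)$ for every minimal prime $P$ of $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a minimal prime $P$, set $\cc_P=(I:P)/I$ and $T_P=S/(P+(I:P))$. Since $I$ is radical, we have an exact sequence
\begin{equation}\label{conductor}
0\longrightarrow\cc_P\longrightarrow S/P\longrightarrow T_P\longrightarrow0.
\end{equation}

Suppose that $R$ is Gorenstein. Proposition \ref{theta} gives (1) and $R^\dagger(-a)\cong R$. Then $\cK(R;t)=(-1)^ct^a\cK(R;t^{-1})$, which gives (2). Moreover, $\cc_P=\Hom_R(S/P,R)\cong(S/P)^\dagger(-a)$. So (3) follows from Lemma \ref{dual} and \eqref{conductor}.

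For the converse, we first show that $R$ is Gorenstein in codimension one. The normalization of $R$ is $\overline R=\prod_PS/P$, and the conductor is $\cc=\bigoplus_P\cc_P$. By the definition of $\Theta_a$,
\[
\sum_P\Theta_a(S/P)=\Theta_a(R)-2\,\cC_{c+1}(\overline R/R).
\]
Thus (1) and (3) give $\cC_{c+1}(\overline R/\cc)=2\,\cC_{c+1}(\overline R/R)$. For every prime $\pp$ of height one in $R$, we have the classical inequality $\ell((\overline R/\cc)_\pp)\leq2\,\ell((\overline R/R)_\pp)$, with equality if and only if $R_\pp$ is Gorenstein \cite{HK71}. By Remark \ref{positive}, equality holds for all $\pp$.

The ideal $\gin(I)$ is square-free and only involves variables $x_{ij}$ with $j\leq a_i$. So every monomial of $\cK(R;t)$ divides $t^a$. By (2), $\cK(R^\dagger(-a);t)=(-1)^ct^a\cK(R;t^{-1})$ is a polynomial with nonzero constant term. Hence $R^\dagger(-a)$ has a nonzero element $\eta$ of degree $0$. Let $W$ be the set of minimal primes at which $\eta$ is nonzero. It is nonempty, because $R^\dagger$ is a maximal Cohen--Macaulay $R$-module.

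Let $P\in W$. The map $R^\dagger\to\cc_P^\dagger$ is an isomorphism at $P$, so the image of $\eta$ defines an injection $S/P\to\cc_P^\dagger(-a)$. Its cokernel $Q$ has codimension at least $c+1$. By Lemma \ref{dual}, \eqref{conductor} and (3),
\begin{align*}
\cC_{c+1}(Q)&=\Lambda_a\,\cC_c(S/P)-\cC_{c+1}(\cc_P)-\cC_{c+1}(S/P)\\
&=\Theta_a(S/P)+\cC_{c+1}(T_P)=0.
\end{align*}
Let $\pp$ be a prime of height one in $R$ that contains $P$. Then $Q_\pp=0$, so the image of $\eta$ generates the nonzero module $(\cc_P^\dagger)_\pp$. Hence $\eta\notin\pp R^\dagger_\pp$. Since $R^\dagger_\pp\cong R_\pp$, the element $\eta$ generates $R^\dagger_\pp$. In particular, every minimal prime contained in $\pp$ belongs to $W$.

As $R$ is Cohen--Macaulay, it is connected in codimension one, so $W$ contains all minimal primes. Therefore $\eta\colon R\to R^\dagger(-a)$ is an isomorphism at all primes of height at most one. Both modules are maximal Cohen--Macaulay, so it is an isomorphism.
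\end{proof}

\begin{remark}
For a Stanley--Reisner ring with its fine grading, (1) says that every ridge of the core of the complex lies in exactly two facets. Condition (2) says that the core has nonzero reduced Euler characteristic, and (3) follows from (1). This is the criterion of Hochster and Stanley. In general, (3) cannot be omitted. The ideal $(x_1x_2,\,x_2x_3,\,x_1y_2x_3)$ is Cohen--Macaulay and has the Hilbert series of the binomial edge ideal of a path on three vertices, but it is not Gorenstein.
\end{remark}

\section{Canonical modules of multiplicity-free varieties}

In this section we prove Theorem \ref{thmB}. Throughout, $X$ is a multiplicity-free variety of dimension $d$. For $\gamma\in\NN^n$, we write $X_\gamma$ for the intersection of $X$ with $\gamma_i$ general hyperplanes from the $i$-th factor, for all $i$.

\begin{lemma}\label{sections}
The scheme $X_\gamma$ is nonempty if and only if $\gamma\leq\delta$ for some $\delta\in\cB(X)$. In this case it is a multiplicity-free variety of dimension $d-|\gamma|$, with
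\[
\cB(X_\gamma)=(\cB(X)-\gamma)\cap\NN^n\qquad\text{and}\qquad\omega_{X_\gamma}\cong\omega_X(\gamma)|_{X_\gamma}.
\]
Moreover, $\chi(\cO_X)=1$, and $X\cong\PP^1$ if $d=1$.
\end{lemma}
\begin{proof}
By induction, we may assume that $\gamma=e_i$. The section is empty or a Cartier divisor, and $H^\delta\cdot X_{e_i}=H^{\delta+e_i}\cdot X$. This gives the criterion for nonemptiness and the multidegree.

Suppose that the section is nonempty. The pairs $(p,\ell)\in X\times S_{e_i}$ with $\ell(p)=0$ form a vector bundle over $X$. So the section by the generic hyperplane is integral over the function field of $S_{e_i}$. Its geometric components are conjugate, and hence have the same multidegree. Since the total multidegree has coefficients $0$ and $1$, there is only one geometric component, and it has multiplicity one. The section is Cohen--Macaulay, so it is geometrically integral. Thus the general section is integral. The formula for its canonical sheaf is adjunction.

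The scheme defined by the generic initial ideal of $X$ is a union of products of linear spaces. All their intersections are again nonempty products of linear spaces, so inclusion--exclusion gives $\chi(\cO_X)=1$. If $d=1$, then $X$ is a normal curve with a base-point-free line bundle of degree one, so $X\cong\PP^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Set $\cM=\omega_X(\kappa)$. This is a Cohen--Macaulay sheaf of rank one on the normal variety $X$. Let $|\gamma|=d-1$. By Lemma \ref{sections}, the index set in \eqref{star} is nonempty exactly when $X_\gamma\neq\emptyset$. In that case $X_\gamma\cong\PP^1$, and
\begin{equation}\label{degree}
\deg\cM|_{X_\gamma}=\deg\omega_{X_\gamma}(\kappa-\gamma)=-2+\sum_{i\,:\,\gamma+e_i\in\cB(X)}(\kappa_i-\gamma_i).
\end{equation}
So \eqref{star} is necessary.

We now assume \eqref{star}, and prove that $\cM\cong\cO_X$ by induction on $d$. For $d=0$ there is nothing to prove, and for $d=1$ we use \eqref{degree}. For $d\geq2$, it is enough to find a nonzero global section of $\cM$. Indeed, let $Z$ be the effective Weil divisor of such a section. The curves $X_\gamma$ avoid the singular locus of $X$, so \eqref{degree} gives $H^\gamma\cdot Z=0$ whenever $|\gamma|=d-1$. Since $\sum_iH_i$ is ample, $Z=0$. As $\cM$ is reflexive, the section trivializes it.

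\smallskip
\emph{The case $d=2$.} Let $L=\sum_i\kappa_iH_i$. By \eqref{degree}, $(K_X+L)\cdot H_i=0$ for every $i$. Serre duality and Riemann--Roch for a Cartier divisor on a normal surface give
\[
\chi(\cM)=\chi(\cO_X(-L))=\chi(\cO_X)+\tfrac12\,L\cdot(L+K_X)=1.
\]
Choose $i$ with $X_{e_i}\neq\emptyset$. Condition \eqref{star} for $\gamma=e_i$ gives $L\cdot H_i\geq2$. Since $H_i$ is base-point-free, $\cO_X(-L)$ has no nonzero section. By duality, $H^2(X,\cM)=0$. Hence $H^0(X,\cM)\neq0$.

\smallskip
\emph{The case $d\geq3$.} By Serre duality and Serre vanishing, there is $k\geq d$ such that $H^1(X,\cM(-k\one))=0$. Let $\Omega$ be a set consisting of $k$ general hyperplanes from each factor. They cut out a Cartier divisor $T\subseteq X$ with $\cO_X(T)\cong\cO_X(k\one)$. Every section of $\cM|_T$ lifts to $X$, so it suffices to find a nonzero one.

For $\sigma\subseteq\Omega$, let $X_\sigma$ be the intersection of $X$ with the hyperplanes in $\sigma$. Let $\gamma(\sigma)\in\NN^n$ count those from each factor. By Lemma \ref{sections}, the nerve of the components of $T$ is
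\[
\cN=\{\sigma\mid X_\sigma\neq\emptyset\}=\{\sigma\mid\gamma(\sigma)\leq\delta\text{ for some }\delta\in\cB(X)\}.
\]
By Theorem \ref{polymatroid} and the augmentation property of polymatroids, $\cN$ is the complex of independent sets of a matroid. Its rank is $d$, because $k\geq d$. So $\cN$ is shellable of dimension $d-1\geq2$ \cite{B92}, and hence it is simply connected.

Let $\sigma\in\cN$ be nonempty. Then $X_\sigma$ satisfies \eqref{star} for the vector $\kappa-\gamma(\sigma)$, so $\cM|_{X_\sigma}\cong\cO_{X_\sigma}$ by induction. Thus the spaces $H^0(X_\sigma,\cM|_{X_\sigma})$ are one-dimensional, and the restriction maps between them are isomorphisms. They form a local system on $\cN$, which is trivial because $\cN$ is simply connected. We obtain nonzero sections of $\cM$ on the components of $T$ that agree on all pairwise intersections.

These sections glue. To see this, let $p\in T$, and let $\ell_1,\ldots,\ell_r$ be local equations of the members of $\Omega$ through $p$. They form a regular sequence on $N=\cM_p$, so $N$ is flat over $K[\ell_1,\ldots,\ell_r]$. The sequence
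\[
0\longrightarrow N/\ell_1\cdots\ell_rN\longrightarrow\bigoplus_iN/\ell_iN\longrightarrow\bigoplus_{i<j}N/(\ell_i,\ell_j)N
\]
is exact when $N$ is replaced by this polynomial ring, and so it is exact for $N$. Hence $H^0(T,\cM|_T)\neq0$.
\end{proof}

\begin{corollary}\label{cone}
For a prime Cartwright--Sturmfels ideal $P$, the following are equivalent: $S/P$ is Gorenstein; $S/P$ is $\QQ$-Gorenstein; $Y(P)$ is balanced.
\end{corollary}
\begin{proof}
Adjoining variables changes none of the three conditions, so we first adjoin two new variables of each degree $e_i$. Let $R=S/P$ and $a=a(P)$. Now $m\geq a+2\cdot\one$, the prime $P$ defines a multiplicity-free variety $X$, and the irrelevant locus has codimension at least two in $\operatorname{Spec}R$. The sheaf associated to $\omega_R=R^\dagger(-m)$ is $\omega_X$.

Put $\beta=m-\one-\gamma$. Then $\gamma+e_i\in\cB(X)$ if and only if $\beta-e_i\in\cA(P)$. If this holds for some $i$, then $\gamma\in\NN^n$ automatically. So \eqref{star} for $\kappa=m-b$ says exactly that $\cA(P)+\one-b$ is balanced.

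If $Y(P)$ is balanced, then Theorem \ref{thmB} shows that $R^\dagger(-a)$ and $R$ are isomorphic outside the irrelevant locus. Both are reflexive, so $R$ is Gorenstein. A normal Gorenstein ring is $\QQ$-Gorenstein. Finally, suppose that the $r$-th reflexive power of $\omega_R$ is free. Then it is $R(-r\kappa)$ for some $\kappa\in\frac1r\ZZ^n$. Restricting it to the curves $X_\gamma$, as in \eqref{degree}, gives \eqref{star} for $\kappa$. By Remark \ref{normalize}, $Y(P)$ is balanced.
\end{proof}

\begin{corollary}
Let $d\geq1$, and let $b\in\ZZ^n$ have positive entries. The homogeneous coordinate ring of $X$ in the Segre--Veronese embedding given by $\cO(b)$ is Gorenstein if and only if \eqref{star} holds for some $\kappa\in\ZZ b$.
\end{corollary}
\begin{proof}
The ring is normal and Cohen--Macaulay \cite{B03}. So it is Gorenstein exactly when $\omega_X$ is a power of $\cO_X(b)$.
\end{proof}

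In particular, this applies to Conca's algebras $K[V_1\cdots V_n]$, generated by products of spaces of linear forms \cite{C07}. The corresponding varieties are multiplicity-free by \cite{L18}.

\section{Gorenstein Cartwright--Sturmfels ideals}

In this section we prove Theorems \ref{thmA} and \ref{thmC}. We begin by solving the balancing equations. Convex building sets are the intersecting families of combinatorial optimization \cite[Chapter 49]{S03} that contain all singletons, and the uncrossing steps below are standard in that subject. Related lattice conditions appear in work on reflexive polymatroids \cite{HH23} and on palindromic support enumerators \cite{T26}.

\begin{proposition}\label{classify}
For every convex building set $\cF$, the set $Y_\cF$ is balanced. Conversely, every balanced M-convex set has the form $Y_\cF$.
\end{proposition}
\begin{proof}
Let $y\in Y_\cF$ and $z=y+e_j$. Then $z(F)\leq2$ for all $F\in\cF$. Call $F\in\cF$ \emph{heavy} if $z(F)=2$. Every heavy set contains $j$. The component of $[n]$ containing $j$ is heavy, because $y$ has sum $1$ on every component of $[n]$. If $F$ and $F'$ are heavy, then $z(F\cap F')=4-z(F\cup F')\geq2$, so $F\cap F'$ is heavy. Now $z-e_i\in Y_\cF$ if and only if $i$ lies in every heavy set. Thus $D_{Y_\cF}(z)$ is the smallest heavy set, and $Y_\cF$ is balanced.

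Conversely, let $Y$ be balanced and M-convex, and let $q(U)=\max_{y\in Y}y(U)$. For $y\in Y$, we have $y+e_j-e_i\in Y$ if and only if every tight set for $y$ that contains $j$ also contains $i$. So $D(y,j):=D_Y(y+e_j)$ is the smallest tight set containing $j$. The balancing condition says that
\begin{equation}\label{tight}
y(D(y,j))=q(D(y,j))=1.
\end{equation}

We claim that $q(U)\geq1$ for every nonempty $U$. By \eqref{tight}, if $y_j\leq0$, then there is $i\neq j$ with $y_i\geq1$ and $y+e_j-e_i\in Y$. When $y_j<0$, this exchange lowers $\sum_k|y_k|$. Hence $Y$ contains a nonnegative vector. Given any $j$, at most one more exchange produces a nonnegative vector in $Y$ with positive $j$-th entry. This proves the claim.

Let $\cF=\{U\mid q(U)=1\}$. It contains the singletons by Remark \ref{normalize}. If $F,F'\in\cF$ meet, then $q(F\cap F')+q(F\cup F')\leq2$ by submodularity, and both terms equal $1$ by the claim. So $\cF$ is a convex building set.

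It remains to show that $q=q_\cF$. Subadditivity gives $q\leq q_\cF$. Given $U$, choose $y\in Y$ for which $U$ is tight. Then $U$ is the union of the sets $D(y,j)$ with $j\in U$, and these are tight members of $\cF$. By merging the ones that overlap, we partition $U$ into tight members of $\cF$. The number of parts is $y(U)=q(U)$, and each part lies in a component of $U$. Hence $q(U)\geq q_\cF(U)$. Therefore $q=q_\cF$ and $Y=Y_\cF$.
\end{proof}

Next we realize every convex building set. The model is the closure of an affine linear space, as in \cite{AB16,L18}.

\begin{proposition}\label{model}
For every convex building set $\cF$ on $[n]$, there is a prime Cartwright--Sturmfels ideal $P_\cF$, in a suitable polynomial ring over $K$, with $Y(P_\cF)=Y_\cF$. Moreover, $\max_{y\in Y_\cF}y(U)=q_\cF(U)$ for every $U\subseteq[n]$.
\end{proposition}
\begin{proof}
The set $Y_\cF$ is the product of the corresponding sets for the components of $[n]$. Taking tensor products, we may assume that $[n]\in\cF$. Let $w_1,\ldots,w_n$ be coordinates on $K^n$. For nonempty $U\subseteq[n]$, let $V_U$ be the space of linear forms with basis
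\[
\{w_i\mid i\in U\}\cup\{w(C)\mid C\text{ is a component of }[n]\setminus U\}.
\]
We write $V_i=V_{\{i\}}$. Each $V_U$ contains $w([n])$.

We claim that $V_U=\sum_{i\in U}V_i$. It suffices to show that $V_{U\cup\{j\}}=V_U+V_j$ for $j\notin U$. The inclusion $\supseteq$ holds because every component of a set lies in a component of any larger set. For the other inclusion, let $C$ be the component of $[n]\setminus U$ containing $j$. A component of $[n]\setminus(U\cup\{j\})$ is either a component $C'\neq C$ of $[n]\setminus U$, or a component of $C\setminus\{j\}$. In the first case, $w(C')\in V_U$. In the second case, it equals $F\cap C$ for a component $F$ of $[n]\setminus\{j\}$, since $\cF$ is closed under nonempty intersections. Every $C'$ as above is contained in $F$ or disjoint from it. So $F\setminus C$ is a union of elements of $U$ and of sets $C'$. Then
\[
w(F\cap C)=w(F)-w(F\setminus C)\in V_j+V_U,
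\]
which proves the claim.

The spaces $V_i$ define an embedding of the affine hyperplane $\{w([n])=1\}$ into $\prod_i\PP(V_i^*)$. Its image is an affine linear subspace of a product of standard charts. Let $X$ be its closure, and let $P_\cF$ be the ideal of $X$. For $|\delta|=n-1$, the section $X_\delta$ lies in the chart, where it is linear. So it is empty or a reduced point, and $X$ is multiplicity-free. By the claim,
\[
\dim\pi_U(X)=\dim V_U-1=|U|+q_\cF([n]\setminus U)-1.
\]
By Theorem \ref{polymatroid}, this is the maximum of $\delta(U)$ on $\cB(X)$. Hence $\one-\cB(X)$ is an M-convex set with coordinate sum $1$, on which $y(U)$ has maximum $q_\cF(U)$ for every $U$. So $\one-\cB(X)=Y_\cF$. This set is a translate of $\cA(P_\cF)$, and all its coordinates have maximum $1$. Thus it equals $Y(P_\cF)$.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem \ref{thmA}]
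By Corollary \ref{cone}, each of (1) and (2) holds if and only if $Y(P)$ is balanced. The set $Y(P)$ is M-convex by Theorem \ref{polymatroid}, so this is equivalent to (3) by Proposition \ref{classify}. By Proposition \ref{model}, every $\cF$ occurs, and it is recovered from $Y_\cF$ as the family of sets $U$ with $\max_yy(U)=1$.
\end{proof}

\begin{corollary}
Let $P$ be a prime Cartwright--Sturmfels ideal such that $S/P$ is Gorenstein, and let $\cF$ be its convex building set. Then $\reg(S/P)=n-q_\cF([n])$. If $[n]\in\cF$ and $P$ contains no nonzero linear form, then
\[
\hgt P=\sum_{i=1}^nq_\cF([n]\setminus\{i\})-n+1\leq(n-1)^2.
\]
\end{corollary}
\begin{proof}
Let $a=a(P)$ and $c=\hgt P$. The last shift in the minimal free resolution of $S/P$ is $a$, so $\reg(S/P)=|a|-c$. For $y\in Y(P)$, we have $q_\cF([n])=|y|=c+n-|a|$. This gives the first formula.

Under the additional hypotheses, $\gin(P)$ contains no variable, so every coordinate has minimum $0$ on $\cA(P)$. The minimum of $y_i$ on $Y_\cF$ is $1-q_\cF([n]\setminus\{i\})$. Hence $a_i=q_\cF([n]\setminus\{i\})\leq n-1$, and $c=|a|-n+1$.
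\end{proof}

We end with the $h$-vector. The method of the next lemma is due to Papadakis and Petrotou \cite{PP20}. Stronger Lefschetz theorems for Gorenstein rings in characteristic $2$ appear in \cite{AKOPP26,PR26}. We include a short proof of the case that we need.

\begin{lemma}\label{lefschetz}
Let $R$ be a standard graded Gorenstein algebra over a field $K$ of characteristic $2$, whose defining ideal has a square-free initial ideal. Let $(h_0,\ldots,h_s)$ be its $h$-vector. Then $(h_0,h_1-h_0,\ldots,h_{\lfloor s/2\rfloor}-h_{\lfloor s/2\rfloor-1})$ is the Hilbert function of a standard graded algebra.
\end{lemma}
\begin{proof}
Let $d=\dim R$, and let $z_1,\ldots,z_N$ be a basis of $R_1$. Let $L=K(c_{rj})$, where the $c_{rj}$ are indeterminates for $0\leq r\leq d$ and $1\leq j\leq N$. Set $R'=R\otimes_KL$ and $\theta_r=\sum_jc_{rj}z_j$. Then $A=R'/(\theta_1,\ldots,\theta_d)$ has Hilbert function $(h_0,\ldots,h_s)$. It suffices to show that $\theta_0\colon A_k\to A_{k+1}$ is injective for $2k+1\leq s$, since a truncation of $A/\theta_0A$ is then the required algebra.

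Let $f\in R'_k$ satisfy $\theta_0f=0$ in $A$. We compute the top local cohomology of $R'$ with the \v{C}ech complex on $\theta_1,\ldots,\theta_d$. For every $g\in R_{s-2k-1}$,
\[
\left[\frac{f^2g\,\theta_0}{\theta_1\cdots\theta_d}\right]=0.
\]
The derivations $\partial/\partial c_{rj}$ act on this complex. They annihilate $g$, and they annihilate $f^2$ because the characteristic is $2$. Applying $\partial/\partial c_{0j_0},\ldots,\partial/\partial c_{dj_d}$, we obtain
\[
\left[\frac{f^2g\,z_{j_0}\cdots z_{j_d}}{\theta_1^2\cdots\theta_d^2}\right]=0.
\]
The products $gz_{j_0}\cdots z_{j_d}$ span $R'_{s+d-2k}$. So $f^2$ annihilates the part of degree $s+d-2k$ of $R'/(\theta_1^2,\ldots,\theta_d^2)$. This ring is Artinian and Gorenstein with socle degree $s+d$. Hence $f^2\in(\theta_1^2,\ldots,\theta_d^2)$, that is, Frobenius kills $[f/\theta_1\cdots\theta_d]$. The ring $R'$ is $F$-injective by Theorem \ref{finj}, so $f=0$ in $A$.
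\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\cF$ be the convex building set of $P$. The $h$-vector of $S/P$ is that of $S/\bigcap_{\alpha\in\cA(P)}P_\alpha$. It does not depend on the field or on the variables that do not occur in this ideal. A translation of $\cA(P)$ only adds or removes variables that belong to the ideal. So the $h$-vector depends only on $\cF$.

We may therefore replace $P$ by the ideal $P_\cF$ of Proposition \ref{model} over $\overline{\mathbb F}_2$. Its quotient is Gorenstein by Theorem \ref{thmA}, and its initial ideals are square-free. The $h$-vector is symmetric, and by Lemma \ref{lefschetz} it satisfies McMullen's conditions. By the theorem of Billera and Lee \cite{BL81}, it is the $h$-vector of a simplicial polytope.
\end{proof}

\end{document}
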